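\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Linked systems of symmetric designs of every limiting density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular simplices are the most basic equiangular tight frames, and families of them that meet at only two angles are equivalent to linked systems of symmetric designs.
The known nondegenerate systems with three or more fibers all have Menon parameters, and so their densities tend to $1/2$.
We construct systems with any number of fibers whose densities tend to any prescribed value.
These include systems with McFarland parameters, and they give new families of cometric association schemes.
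\end{abstract}


\maketitle

\section{Introduction}

We begin with a geometric question.
A \textbf{regular simplex} in $\mathbb{R}^M$ consists of $M+1$ unit vectors with pairwise inner products $-1/M$.
Say that several regular simplices are \textbf{linked} if the inner products between vectors of different simplices take only two values.
Since a regular simplex is a tight frame that sums to zero, these values must have the form
\begin{equation}
\label{eq.angles}
\frac{\rho}{\sqrt{M}}
\qquad\text{and}\qquad
-\frac{1}{\rho\sqrt{M}}
\end{equation}
for some $\rho>0$.
Given $c\geq3$, which values of $\rho$ can be achieved by $c$ linked simplices?

Questions of this kind belong to the exchange between frame theory and algebraic combinatorics.
For example, two-distance tight frames correspond to strongly regular graphs~\cite{BargGOY:15,Waldron:09}.
Fickus, Jasper, Mixon and Peterson~\cite{FickusJMP:18} arranged regular simplices along a Steiner triple system to build the Tremain equiangular tight frames.
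From these they obtained new strongly regular graphs and new distance-regular antipodal covers of the complete graph.
Such covers are the antipodal metric association schemes with three classes.
Their cometric counterparts, the $Q$-antipodal schemes with three classes, are the \textbf{linked systems of symmetric designs}~\cite{vanDam:99,MartinMW:07}.
Kodalen~\cite{Kodalen:19} showed that these systems are in turn equivalent to linked simplices.
Here each simplex is a fiber of $v=M+1$ points, any two fibers form a symmetric $(v,k,\lambda)$ design, and $\rho^2$ is $k/(v-k)$ or its reciprocal.

While antipodal covers come in many families, linked systems have been scarce ever since Cameron introduced them in 1972~\cite{Cameron:72}.
The classical examples come from Kerdock sets~\cite{CameronS:73}.
Later ones come from difference sets in $2$-groups~\cite{DavisMP:14,JedwabLS:19} and from unbiased Hadamard matrices~\cite{Kodalen:19}.
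All of these have \textbf{Menon parameters}, meaning $v=4(k-\lambda)$, which forces $k/v\to1/2$ and $\rho\to1$ as $v$ grows.
Kodalen surveyed the known families of symmetric designs and showed that most of them cannot be linked at all once $c\geq3$.
We know of no earlier system with $c\geq3$ and $1<k<v-1$ whose parameters are not Menon.

This paper shows that the Menon case is not special: for every $c$, every $\rho>0$ is approached by $c$ linked simplices.
Equivalently, the densities $k/v$ of linked systems with $c$ fibers are dense in $[0,1]$.
Among our examples are systems with McFarland parameters for every prime power $q=2^m$.
The result is asymptotic, in that $c$ is fixed and the systems we produce are very large.

Our starting point is the block structure of Steiner and Tremain frames~\cite{FickusMT:12,FickusJMP:18} and of the designs and graphs of Wallis~\cite{Wallis:71} and McFarland~\cite{McFarland:73}.
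In these constructions, a large matrix is assembled from blocks of low rank, and a Hadamard transform splits it into many small pieces.
This idea has been extended in several directions~\cite{FonDerFlaass:02,Muzychuk:07,FickusJ:19,GreavesY:26}.
With three fibers, the pieces must also have prescribed signs around triangles, and the signs demanded by different Fourier coefficients of one block conflict.
The new step is to let each Fourier coefficient belong to a different piece.

Section~2 collects the ingredients, and Section~3 states and proves the main result.
Section~4 applies it to linked simplices and association schemes.

\section{Preliminaries}

We write $[n]:=\{1,\ldots,n\}$, and $\mathbf{I}$, $\mathbf{J}$ and $\mathbf{1}$ denote identity matrices, all-ones matrices and all-ones vectors.
The letters $\alpha,\beta,\gamma$ always denote distinct members of $[c]$, where $c\geq3$.
A \textbf{linked system of symmetric $(v,k,\lambda)$ designs with $c$ fibers} is a collection of $v\times v$ matrices $\mathbf{A}_{\alpha\beta}=\mathbf{A}_{\beta\alpha}^\top$ with entries in $\{0,1\}$ such that
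\[
\mathbf{A}_{\alpha\beta}\mathbf{A}_{\beta\alpha}=(k-\lambda)\mathbf{I}+\lambda\mathbf{J},
\qquad
\mathbf{A}_{\alpha\beta}\mathbf{A}_{\beta\gamma}=\mu\mathbf{A}_{\alpha\gamma}+\nu(\mathbf{J}-\mathbf{A}_{\alpha\gamma})
\]
for some constants $\mu$ and $\nu$.
It is easier to work with shifted matrices:

\begin{lem}
\label{lem.shifted}
Let $\mathbf{A}_{\alpha\beta}=\mathbf{A}_{\beta\alpha}^\top$ be $v\times v$ matrices with entries in $\{0,1\}$, and let $\theta,\sigma>0$.
Suppose the matrices $\mathbf{B}_{\alpha\beta}:=\mathbf{A}_{\alpha\beta}-\theta\mathbf{J}$ satisfy $\mathbf{B}_{\alpha\beta}\mathbf{1}=-\sigma\mathbf{1}$ and
\begin{equation}
\label{eq.linking}
\mathbf{B}_{\alpha\beta}\mathbf{B}_{\beta\alpha}=\sigma^2\mathbf{I},
\qquad
\mathbf{B}_{\alpha\beta}\mathbf{B}_{\beta\gamma}=-\sigma\mathbf{B}_{\alpha\gamma}.
\end{equation}
Then the $\mathbf{A}_{\alpha\beta}$ form a linked system with $k=\theta v-\sigma$, $\lambda=k-\sigma^2$, $\nu=\theta k$ and $\mu=\nu-\sigma$.
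\end{lem}

\begin{proof}
Each $\mathbf{A}_{\alpha\beta}$ has row and column sums $k$.
A product of two of the $\mathbf{A}$'s equals the corresponding product of $\mathbf{B}$'s plus $(\theta^2v-2\theta\sigma)\mathbf{J}$.
Thus $\mathbf{A}_{\alpha\beta}\mathbf{A}_{\beta\alpha}$ is $\sigma^2\mathbf{I}$ plus a multiple of $\mathbf{J}$, and its diagonal entries equal $k$.
Similarly, $\mathbf{A}_{\alpha\beta}\mathbf{A}_{\beta\gamma}=-\sigma\mathbf{A}_{\alpha\gamma}+(\theta^2v-\theta\sigma)\mathbf{J}$.
\end{proof}

Our first ingredient is a Boolean function of prescribed density whose nonzero nonconstant Fourier coefficients all have the same size.
Such functions are close relatives of the building blocks of Davis and Jedwab~\cite{DavisJ:97}.

\begin{lem}
\label{lem.boolean}
For all integers $m\geq0$ and $0\leq a\leq2^m$, there exist a space $T=\mathbb{F}_2^r$, a set $X\subseteq T\setminus\{0\}$ of size $a(2^m-a)$, and signs $\{\varepsilon_t\}_{t\in X}$ such that
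\begin{equation}
\label{eq.boolean}
F(x):=2^{-m}\bigg(a+\sum_{t\in X}\varepsilon_t(-1)^{t\cdot x}\bigg)\in\{0,1\}
\qquad\forall x\in T.
\end{equation}
\end{lem}

\begin{proof}
For $m=0$, take $F$ to be constant.
For $m\geq1$, put $a_0=\lfloor a/2\rfloor$ and $a_1=\lceil a/2\rceil$, and let $F_0$ and $F_1$ be functions for $(m-1,a_0)$ and $(m-1,a_1)$.
Using separate variables for the two functions and one more bit $y$, define $F(x_0,x_1,y):=F_y(x_y)$.
Then
\begin{align*}
2^mF=a+(a_0-a_1)(-1)^y&+\big(1+(-1)^y\big)\big(2^{m-1}F_0(x_0)-a_0\big)\\
&+\big(1-(-1)^y\big)\big(2^{m-1}F_1(x_1)-a_1\big).
\end{align*}
On expanding, we get distinct characters, and the nontrivial ones have coefficients in $\{0,\pm1\}$.
This gives \eqref{eq.boolean}.
Since $F^2=F$, Parseval's identity reads $2^{-m}a=4^{-m}(a^2+|X|)$, which determines $|X|$.
\end{proof}

The second ingredient is a sparse solution of \eqref{eq.linking}.
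A \textbf{signed graph} is a graph with a sign on each edge, and \textbf{switching} at a vertex negates all edges there.
When a signed graph $S$ is $c$-partite, we write $\mathbf{S}_{\alpha\beta}$ for the blocks of its signed adjacency matrix.

\begin{lem}
\label{lem.signed}
For every odd square $a$, there is a $c$-partite signed graph $S$ such that
\begin{itemize}
\item[(a)]
all parts have the same size $N\equiv2\bmod4$,
\item[(b)]
every vertex has exactly $a^2<N$ neighbors in each other part,
\item[(c)]
between any two parts, the numbers of positive and of negative edges are even, and
\item[(d)]
$\mathbf{S}_{\alpha\beta}\mathbf{S}_{\beta\alpha}=a^2\mathbf{I}$ and $\mathbf{S}_{\alpha\beta}\mathbf{S}_{\beta\gamma}=-a\mathbf{S}_{\alpha\gamma}$.
\end{itemize}
\end{lem}

\begin{proof}
For each prime $p$, there is a matrix of odd order $p^2+p+1$ with entries in $\{0,\pm1\}$ whose rows are orthogonal with squared norm $p^2$~\cite{WallisW:75}.
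(For $p=3$, take the circulant with first row $(0,0,+,0,+,+,+,-,-,0,+,-,+)$.)
Kronecker products then give a $\{0,\pm1\}$ matrix $\mathbf{W}$ of odd order with $\mathbf{W}\mathbf{W}^\top=a\mathbf{I}$; for $a=1$, take $\mathbf{W}=[1]$.
Let $\mathbf{U}_\alpha$ be the $c$-fold Kronecker product with $\mathbf{W}$ in position $\alpha$ and identity matrices of the same order elsewhere.
Then $-\mathbf{U}_\alpha^\top\mathbf{U}_\beta$ has entries in $\{0,\pm1\}$, with $a^2$ nonzero entries in each row and column, and these matrices satisfy (d) because $\mathbf{U}_\beta\mathbf{U}_\beta^\top=a\mathbf{I}$.
Taking $\mathbf{S}_{\alpha\beta}:=-\mathbf{I}_2\otimes\mathbf{U}_\alpha^\top\mathbf{U}_\beta$ gives (a)--(c) as well.
\end{proof}

A \textbf{copy} of $S$ is any $c$-partite signed graph obtained from $S$ by switching and by renaming the vertices within each part.
Properties (b) and (d) pass to every disjoint union of copies of $S$.

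The remaining two ingredients are existence results.
Let $K(c,n)$ be the $c$-partite graph on $[c]\times[n]$ in which $(\alpha,i)$ and $(\beta,j)$ are adjacent precisely when $i\neq j$.

\begin{prop}[special case of Theorem~1.2 in~\cite{LamkenW:00}]
\label{prop.lamken wilson}
Let $Z$ be a $c$-partite graph with parts of size $z$ in which every vertex has exactly $D\geq1$ neighbors in each other part.
For every sufficiently large $n$ such that $D\mid n-1$ and $zD\mid n(n-1)$, the edges of $K(c,n)$ can be partitioned into copies of $Z$, each having its $\alpha$th part inside $\{\alpha\}\times[n]$ for every $\alpha$.
\end{prop}

To match this with~\cite{LamkenW:00}, direct each edge of $Z$ from part $\alpha$ to part $\beta$, where $\alpha<\beta$, and give it the color $(\alpha,\beta)$.
Every color has $zD$ arcs, and adding the degree vectors of one vertex from each part gives indegree and outdegree $D$ in every color.
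The cited theorem therefore decomposes the complete $\binom{c}{2}$-colored digraph on $[n]$ into copies of $Z$.
An arc from $i$ to $j$ of color $(\alpha,\beta)$ represents the edge from $(\alpha,i)$ to $(\beta,j)$.

The last lemma is in the spirit of Wilson's cyclotomic method~\cite{Wilson:72}.

\begin{lem}
\label{lem.cyclotomy}
Let $W$ be a set of $h$ nonzero vectors in a finite vector space $V$ over $\mathbb{F}_2$, with $h$ odd.
For every sufficiently large power of two $q$ with $h\mid q-1$, there is an $\mathbb{F}_2$-linear map $\phi\colon V\rightarrow\mathbb{F}_q$ that sends $W$ onto a set of coset representatives for the subgroup of index $h$ in $\mathbb{F}_q^\times$.
\end{lem}

\begin{proof}
Put $r=\dim V$, let $\chi$ be a character of $\mathbb{F}_q^\times$ of order $h$, and let $\{\zeta_\xi\}_{\xi\in W}$ list the $h$th roots of unity.
Extend every power of $\chi$ to $\mathbb{F}_q$ by the value $0$ at $0$.
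The number of linear maps $\phi$ with $\chi(\phi(\xi))=\zeta_\xi$ for all $\xi\in W$ is
\[
h^{-h}\sum_{j\in\{0,\ldots,h-1\}^W}\ \prod_{\xi\in W}\zeta_\xi^{-j(\xi)}\ \sum_\phi\prod_{\xi\in W}\chi^{j(\xi)}(\phi(\xi)).
\]
For $j=0$, the inner sum is $q^r+O(q^{r-1})$.
Otherwise, pick $\xi_0$ with $j(\xi_0)\neq0$, extend it to a basis of $V$, and fix $\phi$ on the other basis vectors.
As a function of $x=\phi(\xi_0)$, each $\phi(\xi)$ is either constant or of the form $x+\text{constant}$.
For all but an $O(1/q)$ fraction of the fixed values, the functions of the second form are distinct.
In that case, the sum over $x$ is, up to a factor of size at most $1$ and an error of size at most $h$, a sum $\sum_x\chi(f(x))$ in which the monic polynomial $f$ has at most $h$ distinct roots and vanishes at $0$ to order $j(\xi_0)$.
Since $f$ is not an $h$th power, Weil's bound (Theorem~5.41 in~\cite{LidlN:97}) shows that this sum has size at most $(h-1)\sqrt{q}$.
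The count is therefore $h^{-h}q^r+O(q^{r-1/2})$, which is positive for large $q$.
\end{proof}

\section{Linked systems from signed graphs}

We can now state the main result.

\begin{thm}
\label{thm.main}
Let $c\geq3$, let $a$ be an odd square, and let $\theta=a/2^m<1$.
There is a power of two $Q>1$ with the following property.
For every $w\in\{Q,Q^2,Q^3,\ldots\}$, putting
\[
n=1+\frac{\theta(w-1)}{1-\theta},
\]
there exists a linked system of symmetric designs with $c$ fibers and parameters
\[
v=nw,
\quad
k=\theta w(n-1),
\quad
\lambda=k-\theta^2w^2,
\quad
\mu=\theta(k-w),
\quad
\nu=\theta k.
\]
\end{thm}

For the rest of this section, fix $T$, $X$, $\varepsilon$ and $F$ as in Lemma~\ref{lem.boolean}, and fix $S$ as in Lemma~\ref{lem.signed}.
Note that $|X|=a(2^m-a)$ is odd and $|T|$ is even.

Let $Y$ be a simple $c$-partite graph and let $V$ be a finite vector space over $\mathbb{F}_2$.
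A \textbf{labeling} of $Y$ in $V$ assigns to each edge $e$ a \textbf{shift} $g_e\in T$, and to each end $y$ of $e$ a linear map $\ell_{e,y}\colon T\rightarrow V$ that does not vanish anywhere on $X$.
For each vertex $y$, put
\[
W_y:=\{\ell_{e,y}(t):e\ni y,\ t\in X\}.
\]
The \textbf{unfolding} $\widehat{Y}$ is the signed multigraph whose vertices are the pairs $(y,\xi)$ with $\xi\in W_y$, and which has, for each edge $e=\{y,y'\}$ and each $t\in X$,
\[
\text{an edge from }\big(y,\ell_{e,y}(t)\big)\text{ to }\big(y',\ell_{e,y'}(t)\big)\text{ with sign }\varepsilon_t(-1)^{t\cdot g_e}.
\]
We place $(y,\xi)$ in the same part as $y$.
The labeling is \textbf{good} if $\widehat{Y}$ is a disjoint union of copies of $S$.
In that case, counting the edges of $\widehat{Y}$ above $y$ shows that
\begin{equation}
\label{eq.degree}
y\text{ has exactly }\frac{a^2|W_y|}{|X|}\text{ neighbors in each other part.}
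\end{equation}
The reason for these definitions is the following:

\begin{lem}
\label{lem.fourier}
Let $w$ be a power of two.
If $K(c,n)$ has a good labeling in $\mathbb{F}_w$ with $W_y=\mathbb{F}_w^\times$ for every $y$, then there is a linked system with the parameters in Theorem~\ref{thm.main}.
\end{lem}

\begin{proof}
For a linear map $\ell\colon T\rightarrow\mathbb{F}_w$, define $\ell^*\colon\mathbb{F}_w\rightarrow T$ by $t\cdot\ell^*(x)=\operatorname{Tr}(\ell(t)x)$, where $\operatorname{Tr}$ is the trace to $\mathbb{F}_2$.
We index $\mathbf{A}_{\alpha\beta}$ by $[n]\times\mathbb{F}_w$ and describe its $w\times w$ blocks.
The diagonal blocks are zero.
For $i\neq j$, let $e$ be the edge from $y=(\alpha,i)$ to $y'=(\beta,j)$, and put
\[
\mathbf{A}_{\alpha\beta}\big((i,x),(j,x')\big):=F\big(g_e+\ell_{e,y}^*(x)+\ell_{e,y'}^*(x')\big)\in\{0,1\}.
\]
Then $\mathbf{A}_{\beta\alpha}=\mathbf{A}_{\alpha\beta}^\top$.
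The vectors $\psi_\xi(x):=w^{-1/2}(-1)^{\operatorname{Tr}(\xi x)}$ with $\xi\in\mathbb{F}_w$ form an orthonormal basis.
The diagonal blocks of $\mathbf{B}_{\alpha\beta}=\mathbf{A}_{\alpha\beta}-\theta\mathbf{J}$ equal $-\theta w\,\psi_0\psi_0^\top$, and by \eqref{eq.boolean}, its $(i,j)$ block equals
\[
\frac{w}{2^m}\sum_{t\in X}\varepsilon_t(-1)^{t\cdot g_e}\,\psi_{\ell_{e,y}(t)}\psi_{\ell_{e,y'}(t)}^\top.
\]
Thus, in one orthonormal basis that serves for all $\alpha$ and $\beta$,
\[
\mathbf{B}_{\alpha\beta}=(-\theta w\,\mathbf{I}_n)\oplus\frac{w}{2^m}\widehat{\mathbf{S}}_{\alpha\beta},
\]
where $\widehat{\mathbf{S}}$ is the signed adjacency matrix of the unfolding.
By Lemma~\ref{lem.signed}(d), both summands satisfy \eqref{eq.linking} with $\sigma=\theta w=aw/2^m$.
The vector $\mathbf{1}$ lies in the first summand, and so Lemma~\ref{lem.shifted} applies.
The formula for $n$ is \eqref{eq.degree}.
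\end{proof}

To see the difficulty, take $\theta=1/4$.
We may let $F$ be the indicator of $0$ in $T=\mathbb{F}_2^2$, so that $X$ consists of the three nonzero vectors and every $\varepsilon_t$ is $1$.
The graph $S$ consists of two cliques with all edges negative.
It is tempting to partition $K(c,n)$ into cliques and to use a single map $\ell$ at each vertex of each clique.
Each clique then unfolds into three cliques, one for each $t\in X$.
However, a triangle whose shifts sum to $g$ unfolds into triangles with signs $(-1)^{t\cdot g}$.
These three signs have product $1$, and so they cannot all be negative.
To avoid this, different $t$ must group the edges in different ways, while the labels remain linear in $t$.

We meet these requirements in three steps.
The first arranges the signs and ignores linearity.
Let $\mathcal{I}$ denote the vertex set of $S$.

\begin{lem}
\label{lem.signs}
There exist an odd integer $L$ and a $c$-partite multigraph on $\mathcal{I}$, with edge set $\mathcal{B}$ and shifts $\{g_b\}_{b\in\mathcal{B}}$ in $T$, such that the following holds for every $t\in X$.
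If each $b\in\mathcal{B}$ is given the sign $\varepsilon_t(-1)^{t\cdot g_b}$, then $\mathcal{B}$ has a partition $\mathcal{D}_t$ into $L$ copies of $S$, each with vertex set $\mathcal{I}$.
\end{lem}

\begin{proof}
Let $P$ range over the pairs of vertices in different parts.
Regard signed multigraphs on $\mathcal{I}$ as members of the free abelian group on the symbols $P^+$ and $P^-$, and put $\Delta_P:=P^+-P^-$.
Let $\mathcal{S}$ be the set of copies of $S$ on $\mathcal{I}$, and let $\Lambda$ be the subgroup that it generates.

Take $\Gamma\in\mathcal{S}$ and subtract the result of switching it at $i$.
This shows that $\Lambda$ contains
\begin{equation}
\label{eq.star}
\sum_j\Gamma(i,j)\Delta_{\{i,j\}},
\end{equation}
where $\Gamma(i,j)\in\{0,\pm1\}$ is the signed adjacency.
Let $j\neq j'$ lie in a common part that does not contain $i$.
By Lemma~\ref{lem.signed}(b), we may choose $\Gamma$ with $\Gamma(i,j)=1$ and $\Gamma(i,j')=0$.
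Switching $\Gamma$ at $j$ changes \eqref{eq.star} by $2\Delta_{\{i,j\}}$, whereas exchanging $j$ and $j'$ changes it by $\Delta_{\{i,j\}}-\Delta_{\{i,j'\}}$.
It follows that $\Lambda$ contains every signed sum of $\Delta_P$'s with an even number of terms between each two parts.

For a sign $\varepsilon$, let $S^\varepsilon$ be the underlying graph of $S$ with every edge given the sign $\varepsilon$.
By Lemma~\ref{lem.signed}(c), we have $S^\varepsilon-S\in\Lambda$, and so $S^\varepsilon=\sum_{\Gamma\in\mathcal{S}}n_\Gamma^\varepsilon\Gamma$ for some integers $n_\Gamma^\varepsilon$.
Counting edges gives $\sum_\Gamma n_\Gamma^\varepsilon=1$.
Also, by symmetry and since $S$ has equally many edges between any two parts, there is a positive integer $r$ such that $\sum_{\Gamma\in\mathcal{S}}\Gamma=r\sum_P(P^++P^-)$.

Pick an integer $K$ that exceeds every $|n_\Gamma^\varepsilon|$.
Let $\mathcal{B}$ consist of the edges of $S$ with shift $0$, together with $2Kr$ edges on $P$ with shift $g$ for every $P$ and every $g\in T$.
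For $t\in X$, exactly half of the $g\in T$ satisfy $t\cdot g=0$.
The signed multigraph for $t$ is therefore
\[
S^{\varepsilon_t}+Kr|T|\sum_P(P^++P^-)=\sum_{\Gamma\in\mathcal{S}}\big(n_\Gamma^{\varepsilon_t}+K|T|\big)\Gamma.
\]
These coefficients are positive, and their sum $L=1+K|T||\mathcal{S}|$ is odd.
\end{proof}

The second step passes to a cover of this multigraph on which linear labels exist.
The cover must have odd degree, because the integer $n$ in Theorem~\ref{thm.main} is not divisible by $4$ when $m\geq2$ and $w$ is large.

\begin{lem}
\label{lem.cover}
There is a simple $c$-partite graph $Y$ with a good labeling such that all parts have the same size, which is $2\bmod4$, and all of the sets $W_y$ have the same odd size.
\end{lem}

\begin{proof}
Take $\mathcal{B}$, $L$ and $\{\mathcal{D}_t\}_{t\in X}$ from Lemma~\ref{lem.signs}.
Pick an odd prime $p\geq|\mathcal{I}|$, identify $\mathcal{I}$ with a subset of $\mathbb{F}_p$, and let $C:=\mathbb{F}_p^\mathcal{B}$ have standard basis $\{\delta_b\}_{b\in\mathcal{B}}$.
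For each $i\in\mathcal{I}$, let $\pi_i$ be the linear map that sends $u=(u_t)_{t\in X}\in C^X$ to the list of the following numbers:
\[
u_t(b)\quad(t\in X,\ b\not\ni i),
\qquad\qquad
\sum_{b\in\Gamma,\ b\ni i}u_t(b)\quad(t\in X,\ \Gamma\in\mathcal{D}_t).
\]
These are sums over disjoint nonempty sets of coordinates, and so $\pi_i$ is onto.
Every $i$ lies on $L(c-1)a^2$ members of $\mathcal{B}$, and so the image and kernel of $\pi_i$ have sizes that are powers of $p$ and do not depend on $i$.

The vertices of $Y$ are the triples $(i,\omega,x)$ with $i\in\mathcal{I}$, $\omega\in\operatorname{im}\pi_i$ and $x\in C$, and such a vertex lies in the same part as $i$.
By Lemma~\ref{lem.signed}(a), the parts have a common size that is $2\bmod 4$.
The edges of $Y$ are the triples $e=(b,u,x)\in\mathcal{B}\times C^X\times C$.
Writing
\[
s(e):=\sum_{t\in X}u_t-\delta_b,
\]
the two ends of $e$ are $\big(i,\pi_i(u),x+i\,s(e)\big)$, where $i$ runs over the two ends of $b$.

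We first check that $Y$ is simple.
Suppose $e=(b,u,x)$ and $e'=(b',u',x')$ have the same ends, with first coordinates $i\neq j$.
The third coordinates give $s(e)=s(e')$ and $x=x'$.
The second coordinates give $u-u'\in\ker\pi_i\cap\ker\pi_j$, and so each $u_t-u'_t$ is supported on edges that join $i$ to $j$.
Each $\Gamma\in\mathcal{D}_t$ contains at most one such edge, and so the sums recorded by $\pi_i$ force $u=u'$.
Finally, $s(e)=s(e')$ gives $b=b'$.

Next, we label $Y$ in the $\mathbb{F}_2$-space
\[
V:=T^C\oplus\bigoplus_{t'\in X}\big(T/\langle t'\rangle\big)^C.
\]
Give $e=(b,u,x)$ the shift $g_b$, and use the same linear map $\ell_e$ at both of its ends.
The vector $\ell_e(t)$ has the entry $t$ in coordinate $s(e)$ of the first summand, the entry $t+\langle t'\rangle$ in coordinate $u_{t'}$ of the summand indexed by $t'$, and zeros elsewhere.
For $t,t'\in X$, the entry $t+\langle t'\rangle$ vanishes exactly when $t=t'$.

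To find the unfolding, fix $(t,\Gamma,u,x)$ with $t\in X$, $\Gamma\in\mathcal{D}_t$, $u\in C^X$ and $x\in C$.
For each $b\in\Gamma$, let $u^b$ be the result of adding $\delta_b$ to the component $u_t$ of $u$, and put $e_b:=(b,u^b,x)$.
Every edge of $\widehat{Y}$ comes from a pair $(e_b,t)$ for exactly one choice of $(t,\Gamma,u,x)$ and $b$.
Now observe:
\begin{itemize}
\item[(i)]
The vector $s(e_b)=\sum_{t'}u_{t'}$ does not depend on $b$.
\item[(ii)]
The vector $\xi(t,u):=\ell_{e_b}(t)$ does not depend on $b$.
It determines $t$, the sum $\sum_{t'}u_{t'}$, and $u_{t'}$ for each $t'\neq t$.
Hence it determines $t$ and $u$.
\item[(iii)]
If $b\ni i$, then $\pi_i(u^b)=\pi_i(u)+\eta_{t,\Gamma}$, where $\eta_{t,\Gamma}$ is the standard basis vector that corresponds to the sum indexed by $(t,\Gamma)$.
\end{itemize}
Consequently, for all $b\in\Gamma$ that contain $i$, the edges of $\widehat{Y}$ given by $(e_b,t)$ share the end
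\begin{equation}
\label{eq.vertex}
\Big(\big(i,\ \pi_i(u)+\eta_{t,\Gamma},\ x+i\textstyle\sum_{t'}u_{t'}\big),\ \xi(t,u)\Big).
\end{equation}
These edges have signs $\varepsilon_t(-1)^{t\cdot g_b}$, and so as $b$ runs over $\Gamma$, they form a copy of $S$.
From the vertex \eqref{eq.vertex}, we can read off $t$ and $u$ by (ii), then $\Gamma$ from the second coordinate, and then $x$ from the third.
The copies are therefore vertex-disjoint, and the labeling is good.

Finally, fix a vertex $y$ with first coordinate $i$.
For each of the $|X|L$ pairs $(t,\Gamma)$, exactly $|\ker\pi_i|$ pairs $(u,x)$ place \eqref{eq.vertex} above $y$.
Thus $|W_y|=|X|\,L\,|\ker\pi_i|$, which is odd and independent of $y$.
\end{proof}

The third step merges vertices until each $W_y$ fills out a field.

\begin{lem}
\label{lem.merge}
For some power of two $q$, there is a simple $c$-partite graph $Z$ with a good labeling in $\mathbb{F}_q$ such that $W_y=\mathbb{F}_q^\times$ for every vertex $y$, and all parts have the same size $z\equiv2\bmod4$.
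\end{lem}

\begin{proof}
Take $Y$ from Lemma~\ref{lem.cover}, with vertex set $\mathcal{Y}$ and $h:=|W_y|$.
Since $h$ is odd, it divides $q-1$ for arbitrarily large powers of two $q$.
By Lemma~\ref{lem.cyclotomy}, we may choose $q$ and linear maps $\phi_y\colon V\rightarrow\mathbb{F}_q$ so that each $\phi_y$ sends $W_y$ onto coset representatives for the subgroup $H\leq\mathbb{F}_q^\times$ of index $h$.

For $f\in H^\mathcal{Y}$, let $f_y$ denote the restriction of $f$ to $\mathcal{Y}\setminus\{y\}$.
The vertices of $Z$ are the pairs $(y,f_y)$, placed in the same part as $y$.
Since $|H|$ is odd, the parts have a common size that is $2\bmod4$.
For each edge $e=\{y,y'\}$ of $Y$ and each $f\in H^\mathcal{Y}$, join $(y,f_y)$ to $(y',f_{y'})$.
These two ends determine $e$ and $f$, and so $Z$ is simple.
Give this edge the shift $g_e$, and the maps $f(y)\,\phi_y\circ\ell_{e,y}$ and $f(y')\,\phi_{y'}\circ\ell_{e,y'}$ at its respective ends.
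The map $H\times W_y\rightarrow\mathbb{F}_q^\times$ given by $(\tau,\xi)\mapsto\tau\phi_y(\xi)$ is a bijection.
Hence every nonzero element of $\mathbb{F}_q$ occurs at every vertex of $Z$, and $\widehat{Z}$ is a disjoint union of copies of $\widehat{Y}$, one for each $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $Z$, $q$ and $z$ from Lemma~\ref{lem.merge}.
By \eqref{eq.degree}, each vertex of $Z$ has
\[
D=\frac{a(q-1)}{2^m-a}
\]
neighbors in each other part.
The integer $(q-1)z/2$ is odd, and so there are arbitrarily large powers $Q$ of $q$ that are congruent to $1$ modulo this integer.
Let $w$ be a power of such a $Q$, and put $R:=(w-1)/(q-1)$.
Then $n-1=DR$ and $z/2$ divides $R$.
Since $D$ and $R$ are odd, $n$ is even, and so $zD$ divides $nDR=n(n-1)$.
Provided $Q$ is large enough, Proposition~\ref{prop.lamken wilson} partitions $K(c,n)$ into copies of $Z$.

Every vertex $y$ of $K(c,n)$ lies in exactly $(n-1)/D=R$ of these copies.
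The subgroup $\mathbb{F}_q^\times$ has exactly $R$ cosets in $\mathbb{F}_w^\times$.
At each $y$, assign representatives of these cosets bijectively to the copies that contain $y$.
Label each copy as in Lemma~\ref{lem.merge}, and multiply its maps at $y$ by the assigned representative.
Different copies then use disjoint sets of vectors at $y$, and together they use all of $\mathbb{F}_w^\times$.
The unfolding is a disjoint union of copies of $\widehat{Z}$, and so the labeling is good.
Lemma~\ref{lem.fourier} completes the proof.
\end{proof}

When $a=1$, the integrality of $n$ makes $w$ a power of $2^m$, and we obtain the parameters of Wallis~\cite{Wallis:71} and McFarland~\cite{McFarland:73}:

\begin{cor}
\label{cor.mcfarland}
Let $q=2^m\geq2$ and $c\geq3$.
For infinitely many $d$, there is a linked system of symmetric designs with $c$ fibers and parameters
\[
v=q^{d+1}\bigg(1+\frac{q^{d+1}-1}{q-1}\bigg),
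\qquad
k=q^d\,\frac{q^{d+1}-1}{q-1},
\qquad
\lambda=q^d\,\frac{q^d-1}{q-1}.
\]
\end{cor}

The next section turns to the full range of densities.

\section{New linked simplices and cometric schemes}

In Theorem~\ref{thm.main}, we have $k/v\to\theta$ and $v/(k-\lambda)\to1/(\theta(1-\theta))$ as $w\to\infty$.
For $\theta\neq1/2$ and large $w$, the parameters are therefore not Menon.
Here are a few of the families, each of which exists for infinitely many $w$ with any fixed number of fibers:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$\theta$ & $v$ & $k$ & $\lambda$\\
\hline
$1/8$ & $w(w+6)/7$ & $w(w-1)/56$ & $w(w-8)/448$\\
$1/4$ & $w(w+2)/3$ & $w(w-1)/12$ & $w(w-4)/48$\\
$9/32$ & $w(9w+14)/23$ & $81w(w-1)/736$ & $81w(9w-32)/23552$\\
$9/16$ & $w(9w-2)/7$ & $81w(w-1)/112$ & $81w(9w-16)/1792$
\end{tabular}
\end{center}

\begin{cor}
\label{cor.dense}
For every $c\geq3$ and every $\theta\in[0,1]$, there is a sequence of linked systems of symmetric designs with $c$ fibers such that $v\to\infty$, $1<k<v-1$ and $k/v\to\theta$.
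One may also require $\mu<\nu$ throughout, or $\mu>\nu$ throughout.
\end{cor}

\begin{proof}
Consecutive odd squares below $2^m$ differ by $O(2^{m/2})$, and so the fractions $a/2^m$ allowed in Theorem~\ref{thm.main} are dense in $[0,1]$.
Let such fractions tend to $\theta$, and take $w$ large enough for each.
The resulting systems have $\mu<\nu$.
Replacing every $\mathbf{A}_{\alpha\beta}$ with $\mathbf{J}-\mathbf{A}_{\alpha\beta}$ gives a linked system in which $k$ becomes $v-k$ and $\mu-\nu$ changes sign, which yields the other case.
\end{proof}

This answers our opening question in the limit.
The passage from designs to simplices is due to Kodalen~\cite{Kodalen:19}; we include the short computation.

\begin{cor}
\label{cor.simplices}
For every $c\geq3$ and every $\rho_0>0$, there are sequences $M\to\infty$ and $\rho\to\rho_0$ along which $\mathbb{R}^M$ contains $c$ linked regular simplices with inner products \eqref{eq.angles}.
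\end{cor}

\begin{proof}
Take a system from Theorem~\ref{thm.main}, and put $\sigma=\theta w$ and $\mathbf{P}=\mathbf{I}-\mathbf{J}/v$.
Then $\mathbf{P}$ commutes with every $\mathbf{B}_{\alpha\beta}$.
Let $\mathbf{G}$ be the symmetric block matrix with
\[
\mathbf{G}_{\alpha\alpha}=\mathbf{P},
\qquad
\mathbf{G}_{\alpha\beta}=-\frac{1}{\sigma}\mathbf{B}_{\alpha\beta}\mathbf{P}=\frac{1}{\sigma}\bigg(\frac{k}{v}\mathbf{J}-\mathbf{A}_{\alpha\beta}\bigg).
\]
By \eqref{eq.linking}, we have $\mathbf{G}^2=c\mathbf{G}$.
Thus $\mathbf{G}$ is positive semidefinite with rank $\operatorname{tr}(\mathbf{G})/c=v-1=:M$, and $(v/M)\mathbf{G}$ is the Gram matrix of $c$ regular simplices in $\mathbb{R}^M$.
The inner products between different simplices are $k/(\sigma M)$ and $-(v-k)/(\sigma M)$.
Every symmetric design satisfies $k-\lambda=k(v-k)/(v-1)$, and here $k-\lambda=\sigma^2$.
These inner products are therefore given by \eqref{eq.angles} with $\rho^2=k/(v-k)$.
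It remains to let $k/v\to\rho_0^2/(1+\rho_0^2)$ as in the proof of Corollary~\ref{cor.dense}.
\end{proof}

Association schemes come from the following correspondence:

\begin{prop}[see~\cite{vanDam:99,MartinMW:07}]
Consider a linked system with $c$ fibers and $1<k<v-1$.
Call two distinct points related in the first, second or third way according to whether they are incident, lie in the same fiber, or neither.
This defines a three-class cometric association scheme on $cv$ points that is $Q$-antipodal, with the fibers as its $Q$-antipodal classes.
\end{prop}

Together with Corollary~\ref{cor.dense}, this gives:

\begin{cor}
For every $c\geq3$, the three-class $Q$-antipodal schemes with $c$ fibers include sequences in which the ratio of the valencies of the two relations between fibers tends to any prescribed positive number.
\end{cor}

Our proof gives no useful estimate for how quickly $c$ may grow with $M$, and some restriction is unavoidable.
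For $c$ linked simplices, the sum of the cubes of all inner products is nonnegative.
This amounts to Noda's inequality~\cite{Noda:74}, which in our notation reads
\[
M-1+(c-1)(\rho-\rho^{-1})\sqrt{M}\geq0.
\]
For $\rho$ bounded away from $1$ from below, it forces $c=O(\sqrt{M})$, whereas the Kerdock examples reach $c=(M+1)/2$ with $\rho\to1$.
We leave open whether $c$ can grow like a power of $M$ when $\rho$ stays away from $1$, and whether Corollary~\ref{cor.mcfarland} holds for odd prime powers $q$.

\end{document}
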